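\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}
\title[Gaussian values of deterministic holomorphic fields]{Gaussian values of deterministic holomorphic fields in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random holomorphic sections are the conjectural model for the eigenstates of chaotic quantum maps. We prove that this model gives the value distribution of individual eigenstates, with an error that vanishes as the dimension grows. For an irreducible cat map of a $2m$-dimensional torus at prime level $p$, every Hecke eigensection outside one space of dimension at most $2^m$ has value distribution within $2/\sqrt m+O(1/p)$ of the Gaussian law in total variation. Its fourth moment is within $5e^{-m/12}+O(1/p)$ of the Gaussian value $2$. We also prove a fourth moment theorem on arbitrary polarized K\"ahler manifolds: in high dimension and high degree, any $L^2$ normalized section with fourth moment close to $2$ is nearly Gaussian. The proofs use Stein's method, a Bochner identity, Poisson summation and Weil's bound.
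\end{abstract}
\maketitle

Let $(L,h)\to M$ be a positive Hermitian line bundle over a compact complex manifold of dimension $m$, and let $dV$ be the K\"ahler volume normalized to mass one. A random unit vector in $H^0(M,L^n)$ has asymptotically the same $L^\beta$ norms as a standard complex Gaussian variable \cite{SZ}, and its sup norm is asymptotic to $\sqrt{m\log n}$ \cite{FZ}. Much of the interest of these facts comes from the holomorphic form of Berry's conjecture \cite{B,Ha,NV}, which predicts that the eigensections of a quantized chaotic map behave like random sections.

This paper concerns that prediction. The section $s$ will be deterministic, with $\int_M|s|^2dV=1$, and only the base point will be random. For a Gaussian field $|s|^2$ is exponentially distributed, so we measure the discrepancy by the total variation distance
\begin{equation}\label{delta}
\delta(s)=\sup_{B\subset[0,\infty)\ \mathrm{Borel}}\Big|\Vol\{z\in M:|s(z)|^2\in B\}-\int_Be^{-t}dt\Big|.
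\end{equation}

The basic examples of chaotic maps are the cat maps. Fix $A\in\Sp(2m,\Z)$ whose characteristic polynomial is irreducible over $\mathbb Q$, and fix any linear complex structure on $\R^{2m}$ compatible with the symplectic form. Then $M=\R^{2m}/\Z^{2m}$ is an abelian variety with a principal polarization $L$. For a prime $p$, the quantization of $A$ acts on the $p^m$-dimensional space $H^0(M,L^p)$. It belongs to a commutative group of Hecke operators \cite{KR1,Ke}, whose joint eigenvectors are the \emph{Hecke eigensections}. We call such a section \emph{regular} unless it lies in one exceptional joint eigenspace, which has dimension at most $2^m$ and exists only for certain $p$ (see \S\ref{HECKE}).

\begin{maintheo}\label{MAIN}
Every $L^2$ normalized regular Hecke eigensection $s\in H^0(M,L^p)$ satisfies
$$
\delta(s)\le\frac2{\sqrt m}+O\Big(\frac1p\Big),\qquad
\Big|\int_M|s|^4dV-2\Big|\le5e^{-m/12}+O\Big(\frac1p\Big).
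$$
The implied constants depend only on $A$ and the complex structure.
\end{maintheo}

There is no averaging here over eigensections, primes or maps. The first estimate extends to the field seen at the scale $p^{-1/2}$. Let $\xi_s(w)$, $w\in\C^m$, be the section $s$ rescaled around a random point and multiplied by a random phase (\S\ref{LOCAL}). The scaling limit of random sections is the Gaussian field
$$
\Xi(w)=e^{-\pi|w|^2/2}\sum_{\gamma\in\mathbb N^m}Z_\gamma\,\frac{(\sqrt\pi\,w)^\gamma}{\sqrt{\gamma!}},
$$
where the $Z_\gamma$ are independent standard complex Gaussians.

\begin{maintheo}\label{FIELD}
Let $w_1,\dots,w_J$ lie in a complex subspace $E\subset\C^m$ of codimension $k\ge1$, and let $c_1,\dots,c_J\in\C$. For every $s$ as in Theorem \ref{MAIN},
$$
d_{TV}\Big(\sum_jc_j\xi_s(w_j),\ \sum_jc_j\Xi(w_j)\Big)\le\frac2{\sqrt k}+O\Big(\frac1p\Big),
$$
where the implied constant may also depend on the $w_j$, the $c_j$ and $E$.
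\end{maintheo}

\begin{maincor}\label{COR}
Let all sections below be $L^2$ normalized regular Hecke eigensections.
\begin{enumerate}
\item[a)] For $0<\beta<4$ and $Z$ a standard complex Gaussian,
$$\limsup_{p\to\infty}\ \sup_s\Big|\int_M|s|^\beta dV-\E|Z|^\beta\Big|\le9\,m^{-(4-\beta)/8}.$$
\item[b)] For each $m$ choose a map $A$, a complex structure and a complex line $E\cong\C$. There are numbers $p_0(m)$ with the following property. If $s_m$ has level $p_m\ge p_0(m)$, then as $m\to\infty$ the field $\xi_{s_m}|_E$ converges in distribution, locally uniformly, to the field $\Xi$ on $\C$. Its zeros converge in distribution to the zeros of $\Xi$.
\end{enumerate}
\end{maincor}

The mechanism behind these results is geometric, and it applies to every section of every positive line bundle. Give $M$ the K\"ahler metric defined by the curvature of $h$, normalized as in \S\ref{KAHLER}.

\begin{maintheo}\label{FOURTH}
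Let $(L,h)\to M$ be any positive Hermitian line bundle over a compact complex manifold of dimension $m$. Suppose that the holomorphic sectional curvature is at least $-K$, where $K<m-2$. Then every $L^2$ normalized $s\in H^0(M,L)$ satisfies
$$
\delta(s)^2\le\frac{m+1}{2(m-2-K)}\int_M|s|^4dV-1 .
$$
\end{maintheo}

Passing to $L^n$ replaces $K$ by $K/n$. Hence for $m\ge3$, any sequence of unit sections $s_n\in H^0(M,L^n)$ has
$$\liminf_{n\to\infty}\int_M|s_n|^4dV\ge2-\frac6{m+1},$$
and if the fourth moments tend to $2$ then $\limsup\delta(s_n)\le\sqrt{3/(m-2)}$. So in high dimension the Gaussian fourth moment is nearly the smallest possible, and it nearly determines the value distribution. In particular, on compact Shimura varieties of large dimension, the analogue of the $L^4$ conjecture of Blomer--Khan--Young \cite{BKY} implies approximately Gaussian values for holomorphic Hecke forms.

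These results fall short of the full conjecture in two ways. We do not prove that $\delta(s)\to0$ for fixed $m$; the bound on $\delta(s)$ in Theorem \ref{MAIN} is empty for $m\le4$. We also do not determine the sup norms of eigensections.

\subsection{Sketch of the proof}

The proof does not use moments of order higher than four. Its central object is the energy density $\Gamma=|\nabla s|^2$, which has mean $m$. Stein's method bounds $\delta(s)$ by the standard deviation of $\Gamma/m$ (Lemma \ref{STEIN}). A Bochner identity bounds that deviation in terms of $\int|s|^4$ (Lemma \ref{BOCHNER}), and Theorem \ref{FOURTH} follows.

On a torus the variance of $\Gamma/m$ is a weighted sum of the numbers $|\langle T(v)s,s\rangle|^2$, where $T(v)$ are the quantum translations and $v$ runs over lattice vectors of length about $\sqrt p$ (Lemma \ref{FOURIER}). The Hecke group is a product of $r\le m$ tori. Applying Weil's bound to each of them would cost a factor $4^r$, which is too much. In \S\ref{UPPER} we apply it to a single factor and sum over the others by Poisson summation, so the loss is only $4$. In \S\ref{SHARP} a functional equation removes even this loss from the fourth moment, up to an exponentially small error.

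\subsection{Prior results}

Nonnenmacher and Voros \cite{NV} compared the norms and zeros of cat map eigensections with those of random theta functions, and found good numerical agreement. Kurlberg and Rudnick introduced the Hecke operators and proved equidistribution of the eigenstates \cite{KR1}. Kelmer \cite{Ke} and Gurevich--Hadani \cite{GH} treated higher dimensions and obtained the bounds on matrix coefficients that we use. Equidistribution without Hecke operators is studied in \cite{KORS}. Equidistribution concerns averages of $|s|^2$ and does not determine its distribution.

For $m=1$ and split primes, Kurlberg and Rudnick \cite{KR2} showed that the values in the position representation follow a semicircle law, so they are not Gaussian. Nonnenmacher \cite[\S4.1.5]{No} records that $|s|^2$ nevertheless appears to be exponentially distributed. A value of $s$ combines about $p^{m/2}$ of the $p^m$ position values. It is therefore an incomplete exponential sum of square-root length, to which equidistribution theorems for complete sums do not apply. We know of no earlier Gaussian approximation for the values of individual Hecke eigensections at prime level.

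Meckes \cite{Me} showed that a Laplace eigenfunction is nearly Gaussian when the length of its gradient is nearly constant, and Lemma \ref{STEIN} is a version of her theorem. Fourth moment theorems originate with Nualart--Peccati \cite{NuP} and Nourdin--Peccati \cite{NoP} on Wiener chaos. Ledoux \cite{Le} and Azmoodeh--Campese--Poly \cite{ACP} extended them to eigenfunctions of diffusion operators satisfying a chaos condition, such as an exact bound on the spectrum of the square. Here Lemma \ref{BOCHNER} takes the place of that condition. On tori, the lower bound near $2$ is related to the bounds of Cohn and de Courcy-Ireland \cite{CC} for Gaussian energy in high dimension.

\section{Background}

\subsection{K\"ahler geometry}\label{KAHLER}

Let $e$ be a local holomorphic frame of $L$ with $|e|_h^2=e^{-\phi}$. We use the metric $g_{i\bar j}=\partial_i\bar\partial_j\phi$ and compute at the center of normal coordinates. There the Laplacian on functions is $\Delta=\sum_i\partial_i\bar\partial_i$ and the curvature is $R_{i\bar kj\bar l}=-\partial_j\bar\partial_lg_{i\bar k}$. The holomorphic sectional curvature in the direction $X$ is $R(X,\bar X,X,\bar X)/|X|^4$. It equals $2$ for $\mathcal O(1)\to\CP^m$.

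For a holomorphic section $s=fe$, write $s_i=\nabla_is=(\partial_if-f\partial_i\phi)e$ and $s_{ij}=\nabla_j\nabla_is=s_{ji}$. The commutation rules for the Chern and Levi-Civita connections give
\begin{equation}\label{COMM}
\nabla_{\bar l}s_i=-\delta_{il}s,\qquad
\nabla_{\bar l}s_{ij}=-\delta_{il}s_j-\delta_{jl}s_i+\sum_kR_{i\bar kj\bar l}s_k .
\end{equation}
Put $u=|s|^2$ and $\Gamma=\sum_i|s_i|^2$. Then $\partial_iu=s_i\bar s$, and so
\begin{equation}\label{BASIC}
\Delta u=\Gamma-mu,\qquad|\partial u|^2=u\,\Gamma .
\end{equation}

\subsection{Theta functions}

In the setting of Theorem \ref{MAIN}, identify $\R^{2m}$ with $\C^m$ so that the symplectic form is $\omega(a,b)=\operatorname{Im}\sum_j\bar a_jb_j$. Let $\Lambda\subset\C^m$ be the image of $\Z^{2m}$. It has covolume one and is its own dual with respect to $\omega$. On functions on $\C^m$ define
$$
(\tau_aF)(z)=e^{i\pi\omega(a,z)}F(z-a),\qquad(\rho_aF)(z)=e^{-i\pi\omega(z,a)}F(z+a).
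$$
Direct calculation shows that each $\tau_a$ commutes with each $\rho_b$, and that
\begin{equation}\label{WEYL}
\tau_a\tau_b=e^{i\pi\omega(a,b)}\tau_{a+b},\quad
\rho_a\rho_b=e^{-i\pi\omega(a,b)}\rho_{a+b},\quad
\tau_a\rho_aF=e^{2\pi i\omega(a,\cdot)}F .
\end{equation}

Let $p$ be an odd prime, and put $\epsilon(\lambda)=(-1)^{\lambda'\cdot\lambda''}$ for $\lambda=(\lambda',\lambda'')\in\Z^m\times\Z^m$. We dilate the torus and write $M=\C^m/\sqrt p\Lambda$. Smooth sections of $L^p$ are then the functions $F$ with $\tau_{\sqrt p\lambda}F=\epsilon(\lambda)F$ for all $\lambda\in\Lambda$. The holomorphic ones are those of the form $f(z)e^{-\pi|z|^2/2}$ with $f$ entire \cite{Mu}. The pointwise norm is $|F(z)|$, and $dV$ is normalized Lebesgue measure.

Each $\rho_w$ acts unitarily on smooth sections, and
\begin{equation}\label{VAC}
\langle\rho_ws',s\rangle=e^{-\pi|w|^2/2}\langle s',s\rangle,\qquad s,s'\in H^0(M,L^p).
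\end{equation}
Indeed, $e^{\pi|w|^2/2}\langle\rho_ws',s\rangle$ is holomorphic in $w$. It equals $e^{\pi|w|^2/2}\langle s',\rho_{-w}s\rangle$, which is antiholomorphic, so it is constant.

\subsection{The local field}\label{LOCAL}

Choose $z$ uniformly in a fundamental domain of $\sqrt p\Lambda$, and $\theta$ independently and uniformly in $[0,2\pi]$. We define
$$
\xi_s(w)=e^{i\theta}(\tau_{-z}s)(w)=e^{i\theta}(\rho_ws)(z).
$$
Thus $|\xi_s(w)|=|s(z+w)|$, and $e^{\pi|w|^2/2}\xi_s(w)$ is entire. By \eqref{WEYL} and \eqref{VAC}, any unit section satisfies
\begin{equation}\label{COV}
\E\,\xi_s(w)\overline{\xi_s(w')}=e^{-\pi|w-w'|^2/2+i\pi\omega(w',w)}=\E\,\Xi(w)\overline{\Xi(w')} .
\end{equation}

\subsection{Hecke eigensections}\label{HECKE}

Write $e_p(x)=e^{2\pi ix/p}$ for $x\in\F_p$. The operators $T(v)=\epsilon(v)\tau_{v/\sqrt p}$, $v\in\Lambda$, preserve $H^0(M,L^p)$ and depend only on the class of $v$ in $V=\Lambda/p\Lambda$. They satisfy
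$$T(v)T(w)=e_p(\tfrac12\omega(v,w))\,T(v+w),$$
and they form the irreducible Heisenberg representation of $V$. For a unit section $s$ we put
$$\alpha_s(v)=\langle T(v)s,s\rangle .$$

The Weil representation $U$ of $\Sp(V)$ satisfies $U(g)T(v)U(g)^{-1}=T(gv)$, and $U(A)$ is the quantum cat map (see \cite{Ze} for its realization on theta functions). We discard the finitely many primes dividing the discriminant of the characteristic polynomial of $A$. The centralizer $\ccal$ of $A$ in $\Sp(V)$ is then a maximal torus, and the Hecke operators are the $U(t)$, $t\in\ccal$. We need the following known facts.

\begin{theo}[\cite{Ge,Ke,GH}]\label{FACTS}
There is an $A$-invariant orthogonal decomposition $V=V_1\oplus\dots\oplus V_r$, where $V_i$ is a symplectic plane over a field $\F_{q_i}$ and $\prod q_i=p^m$. Correspondingly,
$$H^0(M,L^p)=\bigotimes_i\hcal_i,\qquad T(v)=\bigotimes_iT_i(v_i),\qquad\ccal=\prod_i\ccal_i .$$
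Here $\dim\hcal_i=q_i$, and $\ccal_i$ is a maximal torus of $SL_2(\F_{q_i})$ acting on $\hcal_i$ by the Weil representation. Moreover:
\begin{enumerate}
\item[a)] If $\ccal_i$ is not split, all its eigenspaces in $\hcal_i$ are lines.
\item[b)] If $\ccal_i$ is split, then $V_i=\F_{q_i}\oplus\F_{q_i}$ with $A$-invariant axes, and $\hcal_i$ is the space of functions on $\F_{q_i}$. One axis acts by translations and the other by multiplication by additive characters. All eigenspaces of $\ccal_i$ are lines, except for the plane spanned by $\mathbf 1_{\{0\}}$ and the constant function.
\item[c)] If a unit vector $f\in\hcal_i$ spans a one-dimensional eigenspace, then
$$|\langle T_i(v)f,f\rangle|\le\frac{2\sqrt{q_i}}{q_i-1}\qquad\text{for all }v\in V_i\setminus\{0\}.$$
\end{enumerate}
\end{theo}

Part c) is Weil's bound. In the split case $f$ is a normalized nontrivial multiplicative character $\chi$, and the sum in question is $\sum_x\chi(x+a)\bar\chi(x)\psi(bx)$ with $\psi$ a nontrivial additive character. For the nonsplit case see \cite[Theorem 1.3]{GH}.

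The joint eigenspaces of $\ccal$ are the tensor products of eigenspaces of the $\ccal_i$. If every $\ccal_i$ is split, the \emph{exceptional} eigenspace is the product of the $r$ planes in b). Otherwise there is no exceptional eigenspace. Thus a Hecke eigensection is regular exactly when at least one factor of its eigenspace is a line.

\section{The energy density $\Gamma$}

We first show that the value distribution is controlled by the fluctuations of $\Gamma$. We then compute these fluctuations, on a general manifold and on a torus.

\begin{lem}\label{STEIN}
Let $u,\Gamma\ge0$ be continuous functions on $M$ and let $k>0$. Suppose that for every smooth $\Phi$ on $[0,\infty)$,
\begin{equation}\label{IBP}
\int_M\big(\Phi'(u)(\Gamma-ku)+\Phi''(u)\,u\Gamma\big)\,dV=0 .
\end{equation}
Then the total variation distance between the law of $u$ and $e^{-t}dt$ is at most $\int_M|\Gamma/k-1|\,dV$.
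\end{lem}

\begin{proof}
Any smooth $Q$ with $Q(0)=0$ can be written as $Q(t)=t\Phi'(t)$. Then \eqref{IBP} reads
$$\int Q(u)\,dV=\int Q'(u)\,\frac\Gamma k\,dV .$$
Given a smooth $\eta:[0,\infty)\to[0,1]$, put $\eta_0=\int_0^\infty\eta(x)e^{-x}dx$ and
$$Q(t)=\eta_0-e^t\int_t^\infty\eta(x)e^{-x}dx .$$
Then $Q(0)=0$ and $Q'-Q=\eta-\eta_0$. Also $Q'(t)=\eta(t)-\int_0^\infty\eta(t+x)e^{-x}dx$ lies in $[-1,1]$. Therefore
$$
\Big|\int\eta(u)\,dV-\eta_0\Big|=\Big|\int Q'(u)\Big(1-\frac\Gamma k\Big)dV\Big|\le\int\Big|\frac\Gamma k-1\Big|\,dV .
$$
The supremum of the left side over $\eta$ is the total variation distance.
\end{proof}

\begin{lem}\label{BOCHNER}
Let $s\in H^0(M,L)$, and let $H$ be the holomorphic sectional curvature in the direction $(\bar s_1,\dots,\bar s_m)$, with $H\Gamma^2=0$ where $\Gamma=0$. Then
\begin{equation}\label{BOCH}
2\int_M|\partial(\Gamma+u)|^2dV+\int_M(m-2+H)\,\Gamma^2dV=\frac{m^2(m+1)}2\int_Mu^2dV .
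\end{equation}
\end{lem}

\begin{proof}
Integrating $\Delta(u^2)$ and using \eqref{BASIC} gives $\int u\Gamma=\frac m2\int u^2$. Put $a_i=\sum_js_{ij}\bar s_j$. By \eqref{COMM} we have $\partial_i\Gamma=a_i-s_i\bar s$, so $a=\partial(\Gamma+u)$. Hence
\begin{equation}\label{CROSS}
\int\sum_i\partial_iu\;\bar a_i=-\int(\Gamma+u)(\Gamma-mu)=\frac{m(m+1)}2\int u^2-\int\Gamma^2 .
\end{equation}

Now consider the smooth section $b=\sum_is_i\bar a_i=\sum_{i,k}s_is_k\bar s_{ik}$ of $L$. By \eqref{COMM},
$$
\nabla_jb=2\sum_is_{ij}\bar a_i-2\Gamma s_j+\sum_{i,k,l}\overline{R_{i\bar lk\bar j}}\;s_is_k\bar s_l,
\qquad\sum_j\nabla_j\bar s_j=-m\bar s .
$$
The quantities $b\bar s_j$ are the components of a global $(0,1)$-form, whose divergence is
$$
\sum_j\nabla_j(b\bar s_j)=2|a|^2+(H-2)\Gamma^2-m\sum_i\partial_iu\;\bar a_i .
$$
The integral of a divergence vanishes. Inserting \eqref{CROSS} gives \eqref{BOCH}.
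\end{proof}

\begin{proof}[Proof of Theorem \ref{FOURTH}]
By \eqref{BASIC}, the identity $\int\Delta(\Phi(u))\,dV=0$ is \eqref{IBP} with $k=m$. In particular $\int\Gamma\,dV=m$. Lemma \ref{STEIN} and the Cauchy--Schwarz inequality give
$$\delta(s)^2\le\int\Big(\frac\Gamma m-1\Big)^2dV=\frac1{m^2}\int\Gamma^2dV-1 .$$
Dropping the first term of \eqref{BOCH} gives
\begin{equation}\label{GAMMA2}
\frac1{m^2}\int\Gamma^2dV\le\frac{m+1}{2(m-2-K)}\int u^2dV,
\end{equation}
which completes the proof.
\end{proof}

\noindent{\bf Example: $\mathcal O(1)\to\CP^m$.} Here $s_{ij}=0$ and $H=2$, so \eqref{GAMMA2} is an equality with $K=-2$. Explicitly, $\Gamma+u=m+1$ and $\int u^2=2(m+1)/(m+2)$, and both sides equal $(m+1)^2/(m(m+2))$.

\medskip

We now turn to the torus. The next lemma holds for every unit section $s\in H^0(M,L^p)$.

\begin{lem}\label{FOURIER}
Let $E,k,w_j,c_j$ be as in Theorem \ref{FIELD}, normalized so that $\E|\sum c_j\Xi(w_j)|^2=1$. There is a Schwartz function $\varphi\ge0$ on $\C^m$, independent of $p$ and $s$, such that $\int\varphi=1/k$ and
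$$
d_{TV}\Big(\sum_jc_j\xi_s(w_j),\ \sum_jc_j\Xi(w_j)\Big)^2\le\sum_{v\in\Lambda\setminus\{0\}}|\alpha_s(v)|^2\,\varphi\Big(\frac v{\sqrt p}\Big).
$$
\end{lem}

\begin{proof}
Let $G=\sum c_j\rho_{w_j}s$ and $u=|G|^2$. Both random variables have rotation invariant laws, and the second is a standard complex Gaussian. Their distance therefore equals the distance between the law of $u$ and $e^{-t}dt$.

Write $z=z'+z''$ with $z'\in E$ and $z''\in E^\perp$. The operators $\rho_{w_j}$ act only on $z'$, so $G=ge^{-\pi|z''|^2/2}$ with $g$ holomorphic in $z''$. In unitary coordinates $z_1,\dots,z_k$ on $E^\perp$, put
$$
\Delta''=\frac1\pi\sum_{i=1}^k\partial_i\bar\partial_i,\qquad
\Gamma=\frac1\pi\sum_{i=1}^k|\partial_ig-\pi\bar z_ig|^2e^{-\pi|z''|^2}.
$$
As in \eqref{BASIC}, we have $\Delta''u=\Gamma-ku$ and $\pi^{-1}\sum_{i\le k}|\partial_iu|^2=u\Gamma$. Thus $\Gamma$ is periodic, and $\int\Delta''(\Phi(u))\,dV=0$ gives \eqref{IBP}. By Lemma \ref{STEIN}, the squared distance is at most $\int(\Gamma/k-1)^2dV$.

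We compute this by Parseval's identity. The characters of $M$ are $e^{2\pi i\omega(a,z)}$ with $a=v/\sqrt p$, $v\in\Lambda$. Let $\Omega(z)=e^{-\pi|z|^2/2}$, and define
$$\Psi=\sum_jc_j\rho_{w_j}\Omega,\qquad W(a)=\langle\rho_a\Psi,\Psi\rangle_{L^2(\C^m)} .$$
Since $\langle\rho_w\Omega,\Omega\rangle=e^{-\pi|w|^2/2}$, formulas \eqref{WEYL} and \eqref{VAC} give
\begin{equation}\label{COEFF}
\int_Mu\,e^{2\pi i\omega(a,z)}dV=\sum_{j,l}c_j\bar c_l\,\langle\rho_{-w_l}\rho_a\rho_{w_j}\tau_as,s\rangle=\epsilon(v)\,\alpha_s(v)\,W(a).
\end{equation}
By \eqref{COV}, $W(0)=1$. The Fourier coefficients of $\Gamma/k=u+\Delta''u/k$ are those of $u$ multiplied by $1-\pi|a''|^2/k$. This proves the inequality with
$$\varphi(a)=|W(a)|^2\big(1-\pi|a''|^2/k\big)^2 .$$

It remains to integrate $\varphi$. Since $w_j\in E$, we have $W(a)=W(a')e^{-\pi|a''|^2/2}$. The orthogonality relations for the Fock representation \cite[Chapter 1]{Fo} give $\int|W|^2=W(0)^2=1$. Under the probability measure $e^{-\pi|a''|^2}da''$, the variable $\pi|a''|^2$ has mean $k$ and variance $k$. Hence $\int\varphi=1/k$.
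\end{proof}

\section{Upper bounds for Hecke eigensections}\label{UPPER}

The arithmetic input to Theorems \ref{MAIN} and \ref{FIELD} is the following estimate. Its constant $4$ does not depend on the dimension or on the splitting type of $p$.

\begin{prop}\label{KEY}
Let $s$ be an $L^2$ normalized regular Hecke eigensection, and let $\varphi\ge0$ be a Schwartz function. Then
$$
\sum_{v\in\Lambda\setminus\{0\}}|\alpha_s(v)|^2\,\varphi\Big(\frac v{\sqrt p}\Big)\le4\int_{\C^m}\varphi+O\Big(\frac1p\Big).
$$
The implied constant depends only on $A$, the complex structure and finitely many Schwartz seminorms of $\varphi$.
\end{prop}

In this section $C$ denotes a constant with the same dependence.

\subsection{Two summation lemmas}

The first lemma uses the irreducibility of $A$.

\begin{lem}\label{LATTICE}
If $\Lambda'\subset\Lambda$ is an $A$-invariant sublattice of finite index $I$, and $\varphi$ is any Schwartz function, then
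$$\sum_{v\in\Lambda'\setminus\{0\}}|\varphi(v/\sqrt p)|\le Cp^m/I .$$
\end{lem}

\begin{proof}
Let $0\ne v\in\Lambda'$. Since the characteristic polynomial is irreducible, the vectors $v,Av,\dots,A^{2m-1}v$ are linearly independent. They lie in $\Lambda'$, so
$$I\le|\det(v,Av,\dots,A^{2m-1}v)|\le C|v|^{2m}.$$
The minimal distance in $\Lambda'$ is thus at least $(I/C)^{1/2m}$. By a packing argument, for every $R>0$ there are at most $CR^{2m}/I$ nonzero vectors of length at most $R$. Summing over the ball $|v|\le\sqrt p$ and the dyadic shells outside it proves the lemma.
\end{proof}

Put $\widehat\varphi(b)=\int\varphi(a)e^{2\pi i\omega(a,b)}da$.

\begin{lem}\label{POISSON}
Let $V'\subset V$ be a symplectic subspace with $d^2$ elements, and let $f$ be a unit vector in its $d$-dimensional Heisenberg representation $T'$. For $v\in\Lambda$ let $v'$ be the orthogonal projection of $v\bmod p$ to $V'$, and put $\alpha'(v)=\langle T'(v')f,f\rangle$. Then for every Schwartz function $\varphi$,
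$$
\sum_{v\in\Lambda}|\alpha'(v)|^2\varphi\Big(\frac v{\sqrt p}\Big)=\frac{p^m}d\sum_{\substack{w\in\Lambda\\ w\bmod p\,\in V'}}|\alpha'(w)|^2\,\widehat\varphi\Big(\frac w{\sqrt p}\Big).
$$
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto $\C f$, so that $|\alpha'(v)|^2=\tr(\Pi\,T'(v')\Pi\,T'(v')^*)$. The operators $d^{-1/2}T'(w)$, $w\in V'$, form an orthonormal basis for the Hilbert--Schmidt norm. Conjugation by $T'(v')$ multiplies $T'(w)$ by $e_p(\omega(v,w))$. Expanding $\Pi$ in this basis gives
$$|\alpha'(v)|^2=\frac1d\sum_{w\in V'}|\alpha'(w)|^2\,e_p(\omega(v,w)).$$
Choose a lift to $\Lambda$ of each $w\in V'$. By Poisson summation,
$$\sum_{v\in\Lambda}\varphi\Big(\frac v{\sqrt p}\Big)e_p(\omega(v,w))=p^m\sum_{\lambda\in\Lambda}\widehat\varphi\Big(\frac{w+p\lambda}{\sqrt p}\Big).$$
Combining the two formulas proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{KEY}}

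Let $\Pi_i$ be the projection onto the $i$th factor of the eigenspace containing $s$. Since $s$ is regular, we may number the factors so that $\Pi_1$ has rank one. Then $s=f_1\otimes f$ with unit vectors $f_1\in\hcal_1$ and $f\in\bigotimes_{i\ge2}\Pi_i\hcal_i$. Put $V'=V_2\oplus\dots\oplus V_r$, which may be zero, and $d=p^m/q_1$. In the notation of Lemma \ref{POISSON},
$$\alpha_s(v)=\langle T_1(v_1)f_1,f_1\rangle\,\alpha'(v).$$

\subsubsection{The terms with $v_1=0$}

We claim that for each $i$,
\begin{equation}\label{CRUDE}
\|\Pi_iT_i(v_i)\Pi_i\|^2\le\frac C{q_i}\sum_{Y}[V_i:Y]\,\mathbf 1_Y(v_i),
\end{equation}
where $Y$ runs over $\{0\}$, $V_i$ and, in the split case, the two axes. If $v_i$ lies in one of the proper subspaces $Y$, this is trivial because $[V_i:Y]\ge q_i$. Otherwise we must show that the norm is $O(q_i^{-1/2})$.

When $\Pi_i$ has rank one, this is Theorem \ref{FACTS} c). When it has rank two, use the unit vectors $\mathbf 1_{\{0\}}$ and $q_i^{-1/2}\mathbf 1_{\F_{q_i}}$. Their inner product is $q_i^{-1/2}\le3^{-1/2}$, so they form a uniformly well-conditioned basis. For $v_i$ off the axes, both diagonal matrix coefficients of $T_i(v_i)$ vanish and both off-diagonal ones have modulus $q_i^{-1/2}$. This proves \eqref{CRUDE}.

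Multiplying \eqref{CRUDE} over $i\ge2$ gives
$$|\alpha'(v)|^2\le\frac Cd\sum_Y[V':Y]\,\mathbf 1_Y(v'),$$
where $Y$ now runs over at most $4^m$ subspaces of $V'$, all $A$-invariant. The conditions $v_1=0$ and $v'\in Y$ define an $A$-invariant sublattice of $\Lambda$ of index $q_1^2[V':Y]$. By Lemma \ref{LATTICE},
\begin{equation}\label{SMALL}
\sum_{v\ne0,\ v_1=0}|\alpha'(v)|^2\,|\varphi(v/\sqrt p)|\le\frac Cd\cdot\frac{p^m}{q_1^2}=\frac C{q_1}\le\frac Cp .
\end{equation}
So these terms contribute $O(1/p)$. The same bound holds with $\widehat\varphi$ in place of $\varphi$.

\subsubsection{The terms with $v_1\ne0$}

By Theorem \ref{FACTS} c), the positivity of $\varphi$ and Lemma \ref{POISSON}, their sum is at most
$$
\frac{4q_1}{(q_1-1)^2}\sum_{v\in\Lambda}|\alpha'(v)|^2\varphi\Big(\frac v{\sqrt p}\Big)
=\frac{4q_1^2}{(q_1-1)^2}\sum_{w\in\Lambda,\ w_1=0}|\alpha'(w)|^2\,\widehat\varphi\Big(\frac w{\sqrt p}\Big).
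$$
In the last sum the term $w=0$ equals $\int\varphi$, and the others total $O(1/p)$ by \eqref{SMALL}. Since $q_1\ge p$, the proposition follows. \qed

\subsection{Proof of Theorem \ref{FIELD} and Corollary \ref{COR}}

By \eqref{COV}, the two variables in Theorem \ref{FIELD} have the same second moment. If it is zero there is nothing to prove. Otherwise we normalize it to be one. Lemma \ref{FOURIER} and Proposition \ref{KEY} then bound the squared distance by $4/k+O(1/p)$, which proves Theorem \ref{FIELD}.

The case $E=\{0\}$ is the first estimate of Theorem \ref{MAIN}. In this case \eqref{COEFF} and Parseval's identity also give
\begin{equation}\label{L4}
\int_M|s|^4dV=\sum_{v\in\Lambda}|\alpha_s(v)|^2e^{-\pi|v|^2/p}\le5+O(1/p),
\end{equation}
where the inequality is Proposition \ref{KEY}.

For Corollary \ref{COR} a), truncate $u=|s|^2$ and $|Z|^2$ at height $t=m^{1/4}$. The truncated moments of order $\beta/2$ differ by at most $t^{\beta/2}\delta(s)$. The two truncation errors total at most $t^{\beta/2-2}(\int u^2+2)$. By \eqref{L4} the sum of these bounds is at most $9m^{(\beta-4)/8}+O(1/p)$.

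For part b), enumerate the finite lists $(w_j,c_j)$ with entries in $\mathbb Q+i\mathbb Q$. Choose $p_0(m)$ so that for $p\ge p_0(m)$ the term $O(1/p)$ in Theorem \ref{FIELD} is at most $1/m$ for the first $m$ lists. Then every rational linear combination of values at rational points converges in law to its Gaussian counterpart. Second moments are bounded by \eqref{COV}, so the Cram\'er--Wold theorem gives convergence of the joint laws at rational points.

The entire functions $e^{\pi|w|^2/2}\xi_{s_m}(w)$ have mean square $e^{\pi|w|^2}$. By the mean value inequality and Montel's theorem, their laws are tight for locally uniform convergence. Hence the fields converge in distribution to $\Xi$. Since $\Xi\not\equiv0$ almost surely, Hurwitz's theorem gives convergence of the zeros. \qed

\begin{rem}
For the Gaussian field itself, $\Gamma$ is a sum of $m$ independent exponential variables, so $\Gamma/m$ fluctuates at order $m^{-1/2}$. Lemma \ref{STEIN} therefore cannot be expected to give a better rate, and the conjecture for fixed $m$ will need another idea.
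\end{rem}

\section{Sharp bounds for the fourth moment}\label{SHARP}

It remains to improve \eqref{L4} to the second estimate of Theorem \ref{MAIN}. For $\zeta=x+iy$ with $|y|<\pi/2$, define the holomorphic function
$$\Theta(\zeta)=\sum_{v\in\Lambda}|\alpha_s(v)|^2\exp\big(-\pi e^\zeta|v|^2/p\big).$$
By \eqref{L4}, $\Theta(0)=\int|s|^4dV$. The Fourier transform of $e^{-\pi t|a|^2}$ is $t^{-m}e^{-\pi|b|^2/t}$, so Lemma \ref{POISSON} with $V'=V$ gives the functional equation
$$\Theta(\zeta)=e^{-m\zeta}\,\Theta(-\zeta).$$
Consequently the function
$$D(\zeta)=e^{m\zeta/2}\big(\Theta(\zeta)-1\big)-e^{-m\zeta/2}$$
is even, and $D(0)=\int|s|^4dV-2$.

Apply Proposition \ref{KEY} with $\varphi(a)=\exp(-\pi e^x\cos y\,|a|^2)$. Uniformly for $|\zeta|\le\frac12$, it gives
$$|\Theta(\zeta)-1|\le4e^{-mx}(\cos y)^{-m}+O(1/p).$$
Using this for $x\ge0$ and the evenness of $D$ for $x<0$, we obtain
$$|D(\zeta)|\le\big(5+O(1/p)\big)\,e^{-m|x|/2}(\cos y)^{-m},\qquad|\zeta|\le\tfrac12 .$$

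Since $\log|D|$ is subharmonic, $\log|D(0)|$ is at most its mean over the circle $|\zeta|=\frac12$. On that circle $|x|$ has mean $1/\pi$ and $y^2$ has mean $1/8$. Also $-\log\cos y\le\frac35y^2$ for $|y|\le\frac12$. Therefore
$$
\log|D(0)|\le\log\big(5+O(1/p)\big)-m\Big(\frac1{2\pi}-\frac3{40}\Big)\le\log\big(5+O(1/p)\big)-\frac m{12}.
$$
This completes the proof of Theorem \ref{MAIN}. \qed

\end{document}
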